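# Optimal control of tumor growth distributions at the kinetic level

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the kinetic model of Preziosi, Toscani and Zanella, von Bertalanffy growth produces fat-tailed distributions of tumor size. The therapies proposed so far to slim these tails optimize a single transition, and their tails are computed on a formal Fokker–Planck limit. We solve the long-run control problem for the Boltzmann-type model itself, at fixed interaction strength and among all non-anticipating therapies. For a given mean dose, one threshold therapy minimizes every increasing convex risk simultaneously. If the dose rate is not capped, its equilibrium has bounded support, however small the mean dose. If the rate is capped, no therapy removes the fat tail, and we find the best attainable exponent. For a quadratic cost, the optimal dose rate grows linearly with size and the limiting tail is exponential rather than Gaussian. We also prove relaxation at a rate independent of the interaction strength, and justify the quasi-invariant limit of the optimal equilibria.

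**Keywords:** kinetic modelling; tumor growth; ergodic control; convex order

**Mathematics Subject Classification:** 35Q20; 35Q92; 93E20

## 1 Introduction

Tumors of the same type grow differently in different hosts, so a therapy should be judged by the distribution of sizes it produces in a population. The right tail matters most, because it describes the patients whose tumors become unmanageable. Since treatment is toxic, the question is how far this tail can be reduced with a given amount of drug.

Preziosi, Toscani and Zanella [1] described the size distribution by a Boltzmann-type equation. Its Fokker–Planck limit has a power-law equilibrium when growth is of von Bertalanffy type. Following the model predictive approach of [2], they minimized a quadratic cost over one transition and obtained controlled equilibria with Gaussian tails. They noted that such controls are typically suboptimal, and left open the search for more parsimonious ones.

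Medaglia et al. [3] added size-selective controls, an $L^1$ penalty and clinical uncertainties. Zanella and Medaglia [4] applied tail control to contact distributions in epidemics. Both works again optimize one transition and compute tails on the limit equation. Infinite-horizon feedbacks for binary interactions were used in [5] to generate controls for large multi-agent systems.

Here we keep the transition function of [1] and work in the fat-tailed regime, with interaction strength $\epsilon$ small but fixed. We measure dose by log-kill [6] and allow therapies to depend on the patient's whole history. The results are as follows.

* **Dose budget (Theorem 3.2).** For each mean dose there is a threshold therapy that is exactly optimal for all increasing convex risks at once. Without a cap on the dose rate, it removes the tail entirely. With a cap, every therapy leaves a fat tail, and the threshold therapy attains the best exponent.
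* **Quadratic cost (Theorem 3.3).** When excess size and dose rate are penalized quadratically, the optimal rate is $x/\sqrt\nu+O(1)$, where $x$ is the size and $\nu$ the penalization. The additive one-step control of [1] has rate $x(x-x_d)/\nu$, where $x_d$ is the target size.
* **Size of the gain (Corollary 3.5).** In the Fokker–Planck regime, the threshold therapy strictly improves on the additive control of [1] and the selective control of [3] at equal mean dose. For weak therapies, the gain can be a power of the dose.

Threshold policies are classical. They appear in inventory and harvesting theory [7, 8], and in the ergodic control of one-dimensional diffusions with a prescribed cost [9–12]. We borrow from that literature the verification method and the propagation of convexity. Our Fokker–Planck statement, Proposition 3.4, is a variant of the arguments in [10, 11].

Those results do not cover the kinetic model, whose generator is nonlocal and whose transitions are not globally convex. The main observation of this paper is that, in the fat-tailed regime, the transition is convex in logarithmic scale outside a vanishing range of small sizes. An explicit extension of the value function then shows that no therapy gains by entering that range.

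Section 2 describes the model and its steady states. Section 3 solves the two control problems and makes the comparison with one-step controls. Appendix A contains the estimates on the transition function, and Appendix B treats the Fokker–Planck problem.

## 2 Kinetic modeling of treated tumors

### 2.1 The kinetic description

We measure the size $x>0$ in units of the carrying capacity. The untreated transition of [1] is $x\mapsto x(1+\Phi(x)+\eta)$, where

$$
\Phi(x)=\phi\Big(\epsilon\,\frac{x^\delta-1}{\delta}\Big),\qquad 
\phi(z)=\mu\,\frac{1-e^z}{(1+\lambda)e^z+1-\lambda},
$$

with $0<\mu<1$ and $0\le\lambda<1$. We take $\eta=\sqrt\epsilon\,\xi$, where $\xi$ is bounded, has mean zero and has variance $\sigma^2>0$. Averages over $\eta$ are written $\langle\cdot\rangle$. Except in Proposition 3.4, we assume $\delta=-m$ with $0<m\le1$.

Transitions occur at the times $t_n$ of a Poisson process of rate $1/\epsilon$, with independent copies of $\eta$. Each is followed by a dose $a$:

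$$
x'=x\,(1+\Phi(x)+\eta)\,e^{-a}. \tag{2.1}
$$

The ratio $u=a/\epsilon$ is the dose rate. A *therapy with cap* $M\in(0,\infty]$ is a sequence of real doses $a_n\le\epsilon M$. The dose $a_n$ may depend on everything up to and including the $n$-th growth step, and on independent randomization.

Negative doses are allowed. Hence every controlled transition with a positive outcome, including those of [1], has the form (2.1) with $M=\infty$.

Let $X_t$ be the size at time $t$. A *risk function* is a nondecreasing convex function $\ell:[0,\infty)\to[0,\infty)$. Examples are $x^r$ with $r\ge1$, $e^{x}$, and the excess $(x-s)_+$ over an alert size $s$. The mean dose and the risk of a therapy are

$$
\mathcal D=\limsup_{\tau\to\infty}\frac1\tau\,\mathbb E\sum_{t_n\le\tau}(a_n)_+,\qquad 
\mathcal R_\ell=\liminf_{\tau\to\infty}\frac1\tau\int_0^\tau\mathbb E\,\ell(X_t)\,dt .
$$

Throughout, $c$ and $C$ are positive constants independent of $\epsilon$, while $K$ may depend on $\epsilon$.

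### 2.2 Transition functions in logarithmic scale

Put $y=\log x$, $Y_t=\log X_t$, and

$$
B(y)=1+\Phi(e^y)+\eta,\qquad T(y)=y+\log B(y),\qquad H(y)=\langle\log B(y)\rangle .
$$

Then (2.1) reads $y'=T(y)-a$. Set $\bar B=2+\mu/(1-\lambda)$. The following lemma is proved in Appendix A.

**Lemma 2.1.** *There are $\zeta_0,\beta,\theta\in(0,1)$ and $\omega>0$, independent of $\epsilon$, with the following properties for small $\epsilon$. Let*

$$
x_0=e^{y_0}=\Big(\frac{\epsilon}{m\zeta_0}\Big)^{1/m},\qquad I=[y_0,\infty),\qquad U(y)=1+\theta e^y .
$$

*(a) $B$ is decreasing, $\frac12\le B\le\bar B$, and $B\ge1+\beta$ on $(-\infty,y_0]$. Moreover $x\Phi(x)\le C\epsilon$ for all $x$, and $\Phi(x)\le-c\epsilon$ for $x\ge2$.*

*(b) For each value of $\eta$, $T$ is increasing and convex on $I$.*

*(c) $\langle T'\,U(T)\rangle\le(1-\epsilon\omega)U$ on $I$.*

*(d) $H(y)\ge\epsilon(ce^{-my}-C)$ on $I$.*

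By (a), $T'\le1$ everywhere. We shall use the levels

$$
w_0=y_0+\log(1+\beta),\qquad y_1=y_0+\log\bar B,\qquad b_0=y_1+\log(1+2/\beta).
$$

All of them tend to $-\infty$ as $\epsilon\to0$. We have $T(I)\subset[w_0,\infty)$, and $T(y)\le y_1$ for $y\le y_0$.

In the kinetic problem, the initial size is assumed bounded and at least $x_0$. Therapies are free to push the size below $x_0$.

### 2.3 Steady states

A *monotone feedback* is a map $R:[w_0,\infty)\to I$ such that $R$ and $\alpha(w)=w-R(w)$ are nondecreasing and $\alpha\ge0$. It prescribes the dose $a=\alpha(T(y))$. The law $\pi_t$ of $Y_t$ then solves the Boltzmann-type equation

$$
\frac d{dt}\int\psi\,d\pi_t=\frac1\epsilon\int\big\langle\psi(R(T(y)))-\psi(y)\big\rangle\,d\pi_t(y). \tag{2.2}
$$

Let $\mathcal W$ be the 1-Wasserstein distance for the metric $|y-y'|+\theta|e^y-e^{y'}|$ on $I$. The next proof uses contraction in a weighted metric, as in [13].

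**Proposition 2.2.** *For every monotone feedback, (2.2) has a unique equilibrium $\pi$ on $I$ with finite mean size. It satisfies*

$$
\mathcal W(\pi_t,\pi)\le e^{-\omega t}\,\mathcal W(\pi_0,\pi),\qquad \int e^y\,d\pi\le C .
$$

*The mean dose of the feedback is*

$$
\mathcal D=\frac1\epsilon\int\langle\alpha(T)\rangle\,d\pi=\frac1\epsilon\int H\,d\pi. \tag{2.3}
$$

*Proof.* Since $0\le R'\le1$ and $R(w)\le w$, the map $R$ does not increase the metric. For $y<y'$, the distance between $T(y)$ and $T(y')$ is $\int_y^{y'}T'U(T)$. By Lemma 2.1(c), one transition therefore contracts $\mathcal W$ by the factor $1-\epsilon\omega$. Banach's theorem gives $\pi$, and averaging over the Poisson number of transitions gives the factor $e^{-\omega t}$.

Since $x'\le xB$, stationarity implies $\int x\Phi(x)\,d\pi\ge0$. Lemma 2.1(a) then bounds the mean. The first identity in (2.3) holds because $\langle\alpha(T)\rangle$ is Lipschitz. The second expresses the stationarity of $\int y\,d\pi$. ∎

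In logarithmic scale, the Fokker–Planck equation of [1] has drift

$$
G(y)=\frac\mu{2\delta}(1-e^{\delta y})-\frac{\sigma^2}2 .
$$

Its untreated equilibrium $\rho_\infty$ solves $\frac{\sigma^2}2\rho_\infty'=G\rho_\infty$. The size density $f_\infty(x)=\rho_\infty(\log x)/x$ satisfies

$$
f_\infty(x)\sim Cx^{-\kappa-1}\quad(x\to\infty),\qquad \kappa=1+\frac{\mu}{m\sigma^2}.
$$

We need a passage to the limit that allows singular controls. Given monotone feedbacks $R_\epsilon$ with equilibria $\pi_\epsilon$, let $Y\sim\pi_\epsilon$ and $Y'=R_\epsilon(T(Y))$. Let $j_\epsilon$ be the measure with density

$$
z\mapsto\epsilon^{-1}\,\mathbb P\big(Y'\le z<T(Y)\big).
$$

Its total mass is the mean dose.

**Proposition 2.3.** *For $\chi\in C_c^\infty(\mathbb R)$,*

$$
\int\chi\,dj_\epsilon=\int\Big(\frac{\sigma^2}2\chi'+G\chi\Big)d\pi_\epsilon+O(\sqrt\epsilon). \tag{2.4}
$$

*Suppose the mean doses are bounded. Then every sequence $\epsilon\to0$ has a subsequence along which $\pi_\epsilon$ converges weakly to a probability density $\rho$, and $j_\epsilon$ converges vaguely to a measure $j$. In the sense of distributions,*

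$$
\frac{\sigma^2}2\rho'=G\rho-j. \tag{2.5}
$$

*Proof.* Let $\psi'=\chi$. Since $Y'$ and $Y$ have the same law,

$$
\epsilon\int\chi\,dj_\epsilon=\mathbb E\big[\psi(T(Y))-\psi(Y)\big].
$$

The difference $\psi(T(y))-\psi(y)$ vanishes below a fixed level, because $|T-y|\le\log\bar B$. Above that level we have, uniformly in $y$,

$$
|\log B|\le C\sqrt\epsilon,\qquad \langle\log B\rangle=\epsilon G+O(\epsilon^{3/2}),\qquad \langle\log^2B\rangle=\epsilon\sigma^2+O(\epsilon^{3/2}).
$$

Taylor's formula gives (2.4).

If the doses are bounded, Proposition 2.2 and Lemma 2.1(d) bound $\int(e^y+e^{-my})\,d\pi_\epsilon$. This gives tightness, and (2.4) gives (2.5) for the limit measure. Its derivative is thus a locally finite measure, so it has a density. ∎

## 3 The controlled model

Both control problems rest on a lower bound valid on every time horizon.

**Lemma 3.1.** *Let $L\ge0$, $\mathcal C\ge0$, $v$ and $V$ be continuous functions on $\mathbb R$, and let $\Gamma\in\mathbb R$. Suppose that for all $y$, $w$, $\eta$ and $a\le\epsilon M$,*

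$$
V(w)\le v(w-a)+\mathcal C(a), \tag{3.1}
$$

$$
Z(y):=\epsilon L(y)+\langle V(T(y))\rangle-v(y)\ge\epsilon\Gamma, \tag{3.2}
$$

$$
v(y)\le K(1+L(y)),\qquad |V(T(y))-v(y)|\le K(1+L(y)). \tag{3.3}
$$

*Then there is $K'$ such that, for every therapy with cap $M$ and every $\tau>0$,*

$$
\int_0^\tau\mathbb E\,L(Y_t)\,dt+\mathbb E\sum_{t_n\le\tau}\mathcal C(a_n)\ge\Gamma\tau-K' .
$$

*Proof.* Call the two terms $S(\tau)$ and $Q(\tau)$. We may assume both are finite. By (3.1), at each transition

$$
v(Y_{t_n})-v(Y_{t_n-})+\mathcal C(a_n)\ge V(T(Y_{t_n-}))-v(Y_{t_n-}).
$$

Sum over $t_n\le t$, where $t\le\tau$. By (3.3), the compensation formula for the marked Poisson process applies to the right side. By (3.2), its expectation is at least $\Gamma t-S(t)$. Since $v(Y_t)\le K(1+L(Y_t))$, we obtain for almost every $t\le\tau$

$$
KS'(t)+S(t)+Q(t)\ge\Gamma t-K-\mathbb E\,v(Y_0). \tag{3.4}
$$

Multiply by $K^{-1}e^{-(\tau-t)/K}$, integrate over $[0,\tau]$, and use $Q(t)\le Q(\tau)$. ∎

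### 3.1 Dose-limited control and equilibrium distribution

For $b\ge y_0$, the *threshold therapy* is the monotone feedback

$$
\alpha_b(w)=\min\{\epsilon M,(w-b)_+\},\qquad R_b(w)=w-\alpha_b(w).
$$

It leaves tumors smaller than $e^b$ untreated. It brings larger ones as close to $e^b$ as the cap permits.

Its limiting equilibrium will be the probability density

$$
\rho_b(y)\propto
\begin{cases}
\rho_\infty(y)\,e^{-2M(y-b)_+/\sigma^2}, & M<\infty,\\
\rho_\infty(y)\,\mathbf 1_{y\le b}, & M=\infty .
\end{cases} \tag{3.5}
$$

The corresponding dose is

$$
D_0(b)=\int G\rho_b\,dy=
\begin{cases}
M\int_b^\infty\rho_b\,dy, & M<\infty,\\
\frac{\sigma^2}2\rho_b(b), & M=\infty .
\end{cases} \tag{3.6}
$$

The function $D_0$ is a continuous decreasing bijection from $\mathbb R$ onto $(0,M)$. Indeed, $G$ is strictly decreasing and $\rho_b$ increases with $b$ in the likelihood ratio order. Also $D_0(+\infty)=\int G\rho_\infty=0$. As $b\to-\infty$, we have $G(b)\to\infty$ and

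$$
D_0(b)\ge G(b)\int_{-\infty}^b\rho_b\,dy-|G(+\infty)| .
$$

For $M=\infty$ this gives $D_0\to\infty$. For $M<\infty$ it forces the mass below $b$ to vanish, so $D_0\to M$.

**Theorem 3.2.** *Let $0<D<M\le\infty$. For every sufficiently small $\epsilon$ there is a threshold $b_\epsilon$ whose therapy has mean dose $D$ and whose equilibrium $\pi_\epsilon$ has the following properties.*

*(i) Every therapy with cap $M$ and $\mathcal D\le D$ satisfies*

$$
\mathcal R_\ell\ge\int\ell(e^y)\,d\pi_\epsilon\qquad\text{for every risk function }\ell .
$$

*The threshold therapy gives equality for every $\ell$.*

*(ii) If $M=\infty$, the equilibrium is supported on sizes $x\le e^{b_\epsilon}$.*

*(iii) If $M<\infty$, the equation*

$$
\big\langle(1+\phi(\epsilon/m)+\eta)^r\big\rangle=e^{r\epsilon M}
$$

*has a unique positive root $\kappa_\epsilon$, and $\kappa_\epsilon\to\kappa+2M/\sigma^2$ as $\epsilon\to0$. The equilibrium has finite size moments of all orders $0<r<\kappa_\epsilon$. For $r>\kappa_\epsilon$, $\mathbb EX_t^r$ diverges exponentially under every therapy with cap $M$, whatever its mean dose.*

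*(iv) As $\epsilon\to0$, $b_\epsilon\to b=D_0^{-1}(D)$ and $\pi_\epsilon\to\rho_b$ weakly.*

*Proof.* **Step 1: choice of the threshold.** Write $\pi^b$ and $D_\epsilon(b)$ for the equilibrium and the mean dose at threshold $b$. Since $|R_b-R_{b'}|\le|b-b'|$, the contraction in Proposition 2.2 gives

$$
\epsilon\omega\,\mathcal W(\pi^b,\pi^{b'})\le|b-b'|\int\langle U(T)\rangle\,d\pi^b .
$$

As $H$ is Lipschitz on $I$, (2.3) shows that $D_\epsilon$ is continuous.

We claim that $b_\epsilon\to b$ implies $\pi^{b_\epsilon}\to\rho_b$ and $D_\epsilon(b_\epsilon)\to D_0(b)$. It suffices to identify the subsequential limits in Proposition 2.3.

If $M<\infty$, the mean doses are at most $M$. The dose equals $\epsilon M$ when $Y'>b_\epsilon$ and vanishes when $Y'<b_\epsilon$. The limit law has no atom at $b$, so $j=M\mathbf 1_{y>b}\,\rho$ and the mean doses tend to $M\int_b^\infty\rho$. Equation (2.5) then gives $\rho=\rho_b$.

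If $M=\infty$, then $\pi^{b_\epsilon}$ is supported in $(-\infty,b_\epsilon]$ and $j_\epsilon$ is supported in $[b_\epsilon,b_\epsilon+\log\bar B]$. Taking $\chi=1$ near this interval in (2.4) bounds the mean doses. In the limit, $\rho=0$ above $b$ and $j=0$ below $b$. Equation (2.5) gives $\rho=\rho_b$ and shows that $j$ is a point mass at $b$ of weight $D_0(b)$. This proves the claim.

Now take $b=D_0^{-1}(D)$. For each $s>0$ and small $\epsilon$, the claim gives $D_\epsilon(b-s)>D>D_\epsilon(b+s)$. By continuity there are thresholds $b_\epsilon\to b$ with $D_\epsilon(b_\epsilon)=D$. This proves (ii) and (iv).

From now on, fix $\epsilon$ so small that $b_\epsilon\ge b_0$, and write $b$ for $b_\epsilon$.

**Step 2: the marginal cost of size on $I$.** Every risk function is a constant plus a positive mixture of the functions $(x-s)_+$, $s\ge0$. By Fatou's lemma, it suffices to prove the inequality in (i) for these. Put $L(y)=(e^y-s)_+$ and $L'(y)=e^y\mathbf 1_{e^y>s}$. Then

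$$
L'(y)\le e^{y-y'}L'(y')\qquad\text{for }y\le y'. \tag{3.7}
$$

For functions on $I$, define $\mathcal Kq=\langle T'\,q(R_b(T))\rangle$. By Lemma 2.1(b), $\mathcal K$ preserves the class of nonnegative nondecreasing functions. By Lemma 2.1(c), $\mathcal KU\le(1-\epsilon\omega)U$. Hence the series

$$
p=\epsilon\sum_{n\ge0}\mathcal K^nL'
$$

converges, and

$$
p=\epsilon L'+\mathcal Kp,\qquad 0\le p\le \frac{U}{\theta\omega}\qquad\text{on }I. \tag{3.8}
$$

Both $p$ and $p-\epsilon L'$ are nondecreasing. Set $\Lambda=p(b)$. This number will serve as the price of a unit dose.

**Step 3: extension to small sizes.** For $y<y_0$, define

$$
p(y)=p(y_1)+\frac\epsilon\beta L'(y_0)\big(2-e^{y-y_0}\big).
$$

Since $b\ge b_0$, the monotonicity of $p-\epsilon L'$ on $I$ and (3.7) give

$$
\Lambda-p(y_1)\ge\epsilon\big(L'(b)-L'(y_1)\big)\ge\epsilon\,(e^{b-y_1}-1)L'(y_1)\ge\frac{2\epsilon}\beta L'(y_0).
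$$

Therefore

$$
0\le p\le\Lambda\ \text{ on }(-\infty,b],\qquad p\ge\Lambda\ \text{ on }[b,\infty). \tag{3.9}
$$

Let $y<y_0$. Then $y+\log(1+\beta)\le T\le y_1$, so $R_b(T)=T$. If $T\ge y_0$, then

$$
p(y)-p(T)\ge p(y)-p(y_1)\ge\epsilon L'(y_0)\ge\epsilon L'(y).
$$

If $T<y_0$, then by (3.7)

$$
p(y)-p(T)=\frac\epsilon\beta L'(y_0)\,e^{y-y_0}(B-1)\ge\epsilon L'(y).
$$

Since $T'\le1$ and $p\ge0$, it follows that

$$
p\ge\epsilon L'+\langle T'\,p(R_b(T))\rangle\qquad\text{on }(-\infty,y_0). \tag{3.10}
$$

**Step 4: optimality.** Let $v$ be a primitive of $p$, and set

$$
\mathcal C(a)=\Lambda a_+,\qquad V(w)=v(R_b(w))+\Lambda\alpha_b(w).
$$

By (3.9), the function $a\mapsto v(w-a)+\Lambda a_+$ is nonincreasing up to $(w-b)_+$ and nondecreasing afterwards. Its minimum over $a\le\epsilon M$ is thus attained at $\alpha_b(w)$. This is (3.1).

Since $\Lambda=p(b)$, we have $V'=p\circ R_b$ almost everywhere. The locally Lipschitz function $Z$ in (3.2) therefore has derivative

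$$
Z'=\epsilon L'+\langle T'\,p(R_b(T))\rangle-p .
$$

By (3.8), $Z$ equals a constant $\epsilon\Gamma$ on $I$. By (3.10), it is nonincreasing to the left of $I$. This is (3.2).

The functions $v$ and $V$ are nondecreasing, agree below $b$, and have derivatives bounded by $K(1+e^y)$. Together with $|T-y|\le\log\bar B$ and $e^y\le s+L(y)$, this gives (3.3).

Integrating $Z=\epsilon\Gamma$ against $\pi_\epsilon$ and using stationarity, we find $\Gamma=\int L\,d\pi_\epsilon+\Lambda D$. Lemma 3.1 now reads

$$
\int_0^\tau\mathbb E\,L(Y_t)\,dt\ge\tau\int L\,d\pi_\epsilon+\Lambda\Big(D\tau-\mathbb E\sum_{t_n\le\tau}(a_n)_+\Big)-K' .
$$

Dividing by $\tau$ and letting $\tau\to\infty$ proves the inequality in (i). The price $\Lambda$ depends on the risk, but the therapy does not.

**Step 5: tails and equality.** Let $M<\infty$. Put

$$
B_\infty=\inf_yB=1+\phi(\epsilon/m)+\eta,\qquad N(r)=e^{-r\epsilon M}\langle B_\infty^r\rangle .
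$$

The function $N$ is convex, with $N(0)=1$ and $N(1)<1$. For small $\epsilon$ we have $\mathbb P(B_\infty>e^{\epsilon M})>0$, so $N(r)\to\infty$ as $r\to\infty$. Thus $N=1$ has a unique positive root $\kappa_\epsilon$, an exponent of Kesten–Goldie type [14, 15]. Its limit follows from

$$
\frac{N(r)-1}\epsilon\to\frac{\sigma^2r}2\Big(r-\kappa-\frac{2M}{\sigma^2}\Big).
$$

Every therapy with cap $M$ satisfies $x'\ge xB_\infty e^{-\epsilon M}$. Hence

$$
\mathbb EX_t^r\ge x_0^r\,e^{t(N(r)-1)/\epsilon},
$$

which diverges for $r>\kappa_\epsilon$. Applied to the stationary process, this also shows that $\pi_\epsilon$ has unbounded support.

Under the threshold therapy, $\langle(x'/x)^r\rangle\to N(r)$ as $x\to\infty$. For $0<r<\kappa_\epsilon$ we therefore have $\langle x'^{\,r}\rangle\le\varrho x^r+K$ with $\varrho<1$. The $r$-th moment stays bounded, and Fatou's lemma completes (iii).

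It remains to prove equality in (i). For $M=\infty$, $X_t$ is bounded and its law converges, which suffices. For $M<\infty$, drive a stationary copy with the same clock and noise, from an independent initial value. With positive probability it starts above the upper bound of $X_0$, and it then stays above $X_t$. Thus

$$
\mathbb P(X_t>x)\le K\,\pi_\epsilon(e^y>x)\qquad\text{for all }t,x .
$$

So $\ell(X_t)$ is uniformly integrable whenever $\int\ell(e^y)\,d\pi_\epsilon<\infty$, and equality follows. Otherwise both sides are infinite. ∎

### 3.2 Quadratic control and equilibrium distribution

We now consider a long-run counterpart of the quadratic cost of [1], in which tumors below the target size $x_d>0$ are not penalized. With $M=\infty$ and $\nu>0$, let

$$
\mathcal J=\liminf_{\tau\to\infty}\frac1\tau\,\mathbb E\Big[\int_0^\tau(X_t-x_d)_+^2\,dt+\sum_{t_n\le\tau}\epsilon\,\nu\Big(\frac{a_n}\epsilon\Big)^2\Big].
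$$

**Theorem 3.3.** *For every sufficiently small $\epsilon$, a monotone feedback minimizes $\mathcal J$ among all therapies. Its equilibrium is supported in $x_0\le x\le C/\sqrt\epsilon$. On this range, its dose rate, as a function of the post-treatment size $x$, satisfies*

$$
\Big|u(x)-\frac x{\sqrt\nu}\Big|\le C. \tag{3.11}
$$

*The equilibria are tight as $\epsilon\to0$. Every limit point has a size density $f$ with*

$$
\log f(x)=-\frac{2x}{\sigma^2\sqrt\nu}+O(\log x)\qquad(x\to\infty).
$$

*Proof.* Put

$$
L(y)=(e^y-x_d)_+^2,\qquad h=\frac\epsilon{2\nu},\qquad \mathcal C(a)=\frac{a^2}{2h},\qquad C_0=\frac{2\sqrt\nu}\theta .
$$

**Step 1: construction.** Let $q$ be continuous and nondecreasing on $[w_0,\infty)$, with $0\le q\le C_0U$. Define on $I$

$$
p=\epsilon L'+\langle T'q(T)\rangle .
$$

By Lemma 2.1, $p$ is continuous and nondecreasing, and

$$
0\le p(y)\le2\epsilon e^{2y}+C_0U(y). \tag{3.12}
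$$

For small $\epsilon$ we thus have $hp(y_1)\le\log(1+\beta)$, and also $x_0\le x_d$. For each $w\ge w_0$, the equation $y+hp(y)=w$ then has a unique solution $y=R(w)\in I$. Set

$$
\hat q(w)=p(R(w))=\frac{w-R(w)}h .
$$

The map $R$ is a monotone feedback. The function $\hat q$ is nondecreasing and $1/h$-Lipschitz.

Moreover $\hat q\le C_0U$. Suppose instead that $\hat q(w)>C_0U(w)$, and let $y=R(w)$. Then $w-y=h\hat q(w)\ge hC_0\theta e^y$, and so

$$
C_0U(w)\ge C_0U(y)+C_0\theta e^y(w-y)\ge C_0U(y)+2\epsilon e^{2y}\ge p(y)=\hat q(w),
$$

a contradiction.

The map $q\mapsto\hat q$ preserves order, because a larger $p$ gives a smaller $R$. Its iterates from $q=0$ are increasing, bounded by $C_0U$ and equi-Lipschitz. They converge locally uniformly to a fixed point. From now on $q$, $p$ and $R$ refer to this fixed point.

**Step 2: optimality.** Extend $p$ by the constant $p(y_1)$ below $y_0$. Let $v'=p$, and define

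$$
V(w)=\inf_y\Big\{v(y)+\frac{(w-y)^2}{2h}\Big\}.
$$

Then (3.1) holds. For $w\ge w_0$, the derivative in $y$ of the expression in braces has the sign of $y+hp(y)-w$. It is negative to the left of $R(w)$ and positive to the right. So the infimum is attained at $R(w)$, and $V'=q$ on $[w_0,\infty)$. It follows that $Z'=0$ on $I$, say $Z=\epsilon\Gamma$ there.

Since $v$ is nondecreasing, so is $V$, and the infimum may be restricted to $y\le w$. Hence $V$, like $v$, is $p(y_1)$-Lipschitz on $(-\infty,y_1]$. For $y<y_0$ we have $T(y)\ge T(y_0)-(y_0-y)$, and therefore

$$
V(T(y))-v(y)\ge V(T(y_0))-p(y_1)(y_0-y)-v(y)=V(T(y_0))-v(y_0).
$$

As $L(y)=L(y_0)=0$, this proves (3.2).

Condition (3.3) follows from (3.12) and two bounds on $V$: we have $0\le v-V\le hp(y_1)^2/2$ below $y_1$, and $v(y_0)\le V\le v$ above $w_0$. Lemma 3.1 gives $\mathcal J\ge\Gamma$ for every therapy.

**Step 3: the dose rate.** Consider the constant dose $a=\epsilon(1+\sigma^2)$. By Lemma 2.1(a), it gives

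$$
\langle x'^{\,2}\rangle\le e^{-2a}\big[(x+C\epsilon)^2+\epsilon\sigma^2x^2\big]\le e^{-a}x^2+C\epsilon .
$$

Its cost is bounded independently of $\epsilon$. Hence $\Gamma\le C$.

For $y\ge y_1$, the graph of $v$ lies above its tangent at $y$. Thus

$$
V(w)\ge v(y)+p(y)(w-y)-\frac h2p(y)^2 .
$$

Insert this into $Z=\epsilon\Gamma$ and use $H\ge-C\epsilon$. We get

$$
L(y)-\Gamma\le Cp(y)+\frac{p(y)^2}{4\nu}.
$$

The dose rate at post-treatment size $x=e^y$ is $u(x)=p(y)/(2\nu)$. The last inequality and (3.12) give

$$
\frac x{\sqrt\nu}-C\le u(x)\le\frac x{\sqrt\nu}+C+\frac{\epsilon x^2}\nu. \tag{3.13}
$$

For $y<y_1$ the lower bound is trivial, so (3.13) holds for all $x\ge x_0$.

If $x\le1$, then $x'\le\bar B$. If $x\ge1$ and $x'>x$, then $\epsilon u(x')<\log B\le C\sqrt\epsilon$, so $x'\le C/\sqrt\epsilon$. In all cases $x'\le\max\{x,C/\sqrt\epsilon\}$. This proves the claim on the support, and (3.11) follows from (3.13).

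The controlled process is therefore bounded, so its cost equals its equilibrium cost. Integrating $Z=\epsilon\Gamma$ against the equilibrium shows that this cost is $\Gamma$. The feedback is optimal.

**Step 4: the limit.** By (3.11) and Proposition 2.2, the mean doses are bounded, so Proposition 2.3 applies. Denote the equilibria by $\pi_\epsilon$. For $\chi\in C_c^\infty(\mathbb R)$,

$$
\int\chi\,dj_\epsilon=\int u(e^y)\chi(y)\,d\pi_\epsilon+O(\epsilon).
$$

Hence $j=\bar u\rho$ for a function $\bar u$ with $|\bar u(y)-e^y/\sqrt\nu|\le C$. By (2.5), $\rho$ is positive and $(\log\rho)'=2(G-\bar u)/\sigma^2$. Since $G$ is bounded on $[0,\infty)$, integration gives the stated tail. ∎

**Remark.** In the limit $\epsilon\to0$, the Gaussian tail of the one-step control does not arise from this long-run criterion for any value of $\nu$. By contrast, the selectivity $\sqrt x$ postulated in [3] leads to a rate linear in $x$, which has the optimal order.

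### 3.3 Comparison with one-step controls

The controlled equilibria of [1, 3] belong to the Fokker–Planck regime, so we compare them with the optimum in that regime. Consider

$$
dY_t=G(Y_t)\,dt+\sigma\,dW_t-dA_t,\qquad \mathbb E\big(e^{Y_0}+|Y_0|\big)<\infty .
$$

Here $W$ is a Brownian motion. The control $A$ is adapted, right-continuous and of finite variation, with $A_0=0$ and positive variation $A^+$. A finite cap means $dA^+\le M\,dt$. The mean dose is $\limsup_{\tau\to\infty}\mathbb EA^+_\tau/\tau$.

At this level all the growth laws of [1] can be treated. For $\delta=0$ we set $G(y)=-\mu y/2-\sigma^2/2$. Definitions (3.5) and (3.6) are unchanged. The proof of the next statement is in Appendix B.

**Proposition 3.4.** *Let $-1\le\delta\le1$, $\mu>\delta\sigma^2$, $M\in(0,\infty]$ and $b\in\mathbb R$. Every control with cap $M$ and mean dose at most $D_0(b)$ satisfies*

$$
\mathcal R_\ell\ge\int\ell(e^y)\rho_b(y)\,dy\qquad\text{for every risk function }\ell .
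$$

Equality holds for the stationary process with $dA=M\mathbf 1_{Y>b}\,dt$, or with reflection at $b$ if $M=\infty$.

Return to $\delta<0$ and $M=\infty$. Consider the dose rates

$$
u_n(x)=\frac{x^{n-1}(x-x_d)}\nu,\qquad n=1,2 .
$$

The case $n=2$ is the additive control of [1], and $n=1$ is the slim-tailed selective control of [3]. Their equilibria are

$$
f_n(x)\propto f_\infty(x)\exp\Big\{-\frac2{\sigma^2\nu}\int_{x_d}^xs^{n-2}(s-x_d)\,ds\Big\}. \tag{3.14}
$$

Let $D=\int(u_n)_+f_n\,dx$ be the mean dose. Let $f_*$ be the size density corresponding to $\rho_b$, where $D_0(b)=D$.

**Corollary 3.5.** *The density $f_*$ has bounded support, and $\int\ell f_*\le\int\ell f_n$ for every risk function. The inequality is strict for $\ell(x)=x^r$ with $r>1$.*

*If $r>\kappa>n$ and $\nu\to\infty$ with $x_d$ fixed, then $D\to0$ and*

$$
\int x^rf_n\,dx\asymp D^{-(r-\kappa)/n},\qquad \int x^rf_*\,dx\asymp D^{-(r-\kappa)/\kappa}.
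$$

*In particular, a threshold therapy reaches the same $r$-th moment as $u_n$ with a mean dose of order $D^{\kappa/n}$ instead of $D$.*

*Proof.* Apply Proposition 3.4 to the stationary process with $dA=u_n(X)\,dt$. The inequality is strict for $(x-s)_+$ when $s\ge e^b$, since $f_n$ has unbounded support. It is therefore strict for $x^r$ with $r>1$.

As $\nu\to\infty$, the exponential factor in (3.14) increases to $1$. Since $\kappa>n$, dominated convergence gives $D\asymp1/\nu$. The substitution $x=\nu^{1/n}s$, together with $f_\infty\sim Cx^{-\kappa-1}$, gives $\int x^rf_n\asymp\nu^{(r-\kappa)/n}$.

For the threshold therapy, (3.6) gives $D\asymp e^{-\kappa b}$, while $\int x^rf_*\asymp e^{(r-\kappa)b}$. ∎

For the values $\delta=-1$, $\mu=0.9$ and $\sigma^2=0.2$ used in [1], one has $\kappa=11/2$. A small mean dose $D$ under the additive control can then be replaced by one of order $D^{11/4}$.

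## Conclusion

In the fat-tailed regime, the kinetic model admits exactly optimal long-run therapies. Under a dose budget, the optimum is a threshold rule that does not depend on which increasing convex risk is chosen. The fat tail can be removed with any positive mean dose if the dose rate is unrestricted, and with no mean dose if it is capped. The price of bounded support is that treatment concentrates at the threshold. When high rates are penalized quadratically, the optimal rate is linear in size and the limiting tail is exponential.

The Boltzmann-level theorems assume $\delta<0$, bounded fluctuations and small $\epsilon$. For Gompertz and logistic growth, whose tails are already slim, we have proved optimality under a dose budget only in the Fokker–Planck regime.

## Appendix A. Estimates on the transition function

We prove Lemma 2.1. Direct computation gives

$$
\phi'(z)=-\frac{2\mu e^z}{((1+\lambda)e^z+1-\lambda)^2},\qquad |\phi''|\le|\phi'|\le k_1:=\frac\mu{2(1-\lambda^2)} .
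$$

Let $k_0=\min_{[-1,1]}|\phi'|$ and $\zeta=\epsilon e^{-my}/m$, so that $\Phi=\phi(\epsilon/m-\zeta)$. Choose

$$
\zeta_0=\frac1{1+2k_1},\qquad \beta=\frac12\,\phi(-\zeta_0/2)<\frac18 .
$$

Assume $\epsilon/m\le\zeta_0/2$ and $\sqrt\epsilon\,\|\xi\|_\infty\le\beta$. The interval $I$ corresponds to $\zeta\le\zeta_0$, and there the argument of $\phi$ lies in $[-1,1]$.

(a) The function $\Phi$ is decreasing, and $-\frac14<\Phi<\mu/(1-\lambda)$. This gives the monotonicity and the bounds of $B$. For $\zeta\ge\zeta_0$ we have $\Phi\ge2\beta$, so $B\ge1+\beta$.

For $x\le1$ we have $x\Phi\le k_1x\zeta\le k_1\epsilon/m$, and for $x\ge1$ we have $\Phi\le0$. For $x\ge2$ we have $\Phi\le-c_2\epsilon$, where $c_2=k_0(1-2^{-m})/m$.

(b) Differentiating in $y$ gives

$$
B'=-m\zeta|\phi'|,\qquad B''=m^2\zeta\big(|\phi'|+\zeta\phi''\big).
$$

On $I$ we therefore have

$$
B^2T''=BB''-B'^{\,2}\ge m^2\zeta|\phi'|\Big(\frac{1-\zeta}2-k_1\zeta\Big)\ge0 .
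$$

With $c_1=k_0/\bar B$, we also have on $I$

$$
0<1-2k_1\zeta_0\le T'\le1-c_1\epsilon x^{-m}. \tag{A.1}
$$

(c) By (A.1),

$$
\langle T'U(T)\rangle-U\le-c_1\epsilon x^{-m}+\theta x\Phi(x).
$$

Take $\theta=mc_1/(2k_1)\le\frac14$. For $x\le2$, the right side is at most $-c_1\epsilon/2\le-c_1\epsilon U/4$. For $x\ge2$, it is at most $-c_2\epsilon\theta x\le-c_2\epsilon\theta U$. So (c) holds with $\omega=\min\{c_1/4,\theta c_2\}$.

(d) The inequality $\log(1+s)\ge s-s^2$, valid for $s\ge-\frac12$, gives $H(+\infty)\ge-C\epsilon$. By (A.1), $H'\le-c_1\epsilon e^{-my}$ on $I$. Integrating from $y$ to $\infty$ proves (d). ∎

## Appendix B. Optimal containment in the Fokker–Planck regime

We prove Proposition 3.4. As in Theorem 3.2, it suffices to consider $L(y)=(e^y-s)_+$.

Let $E_-$ and $E_+$ denote averages under $\rho_b$ conditioned on $y<b$ and on $y>b$. If $M=\infty$, let $E_+$ be evaluation at $b$. Set

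$$
\Lambda=\frac{E_+L-E_-L}{E_-G-E_+G}\ge0 .
$$

Then $E_-(L+\Lambda G)=E_+(L+\Lambda G)$, and the common value is

$$
\Gamma=\int L\rho_b\,dy+\Lambda D_0(b).
$$

The function $F=L+\Lambda G-\Gamma$ therefore has zeros $y_-<b\le y_+$. Since $\delta\le1$, the quantity $-G$ is an increasing concave function of $x$. Hence $F$ is a convex function of the variable $-G$. It follows that $F\le0$ on $[y_-,y_+]$ and $F\ge0$ elsewhere.

Define

$$
p(y)=\Lambda-\frac2{\sigma^2\rho_b(y)}\int_{-\infty}^yF\rho_b\,dz,
$$

with $p=\Lambda$ above $b$ if $M=\infty$. The sign pattern of $F$ and the identities $E_\pm F=0$ give $p\le\Lambda$ below $b$ and $p\ge\Lambda$ above $b$.

The function $p$ is $C^1$, because $p(b)=\Lambda$ and, when $M=\infty$, $F(b)=0$. It satisfies

$$
\frac{\sigma^2}2p'+Gp+L-M(p-\Lambda)_+\ge\Gamma, \tag{B.1}
$$

with the convention $\infty\cdot0=0$. Indeed, differentiation gives equality wherever $\rho_b>0$, and elsewhere (B.1) reduces to $F\ge0$.

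Next we bound $p$. For $y\le b$,

$$
\frac{\sigma^2}2\,p(y)\rho_b(y)=\int_{-\infty}^y(\Gamma-L)\rho_b\,dz .
$$

The integrand changes sign at most once, from positive to negative, and the integral is nonnegative at $b$. Hence $p\ge0$.

If $M<\infty$ and $y\ge\max\{0,b\}$, then $F\le e^y$ and $(\log\rho_b)'\le-1-2M/\sigma^2$. Therefore

$$
p(y)-\Lambda=\frac2{\sigma^2\rho_b(y)}\int_y^\infty F\rho_b\,dz\le\frac{e^y}M .
$$

In all cases $0\le p\le K(1+e^y)$.

Now take an admissible control. Replacing $A$ by $A^+$ lowers $Y$ pathwise and leaves the dose unchanged, so we may assume $A$ is nondecreasing. Since $G<0$ on $[0,\infty)$,

$$
Y_t\le (Y_0)_++2\sigma\sup_{t'\le t}|W_{t'}| .
$$

By the Burkholder–Davis–Gundy inequality, $\int p(Y)\,dW$ is then a martingale.

Apply Itô's formula to a primitive $v$ of $p$. The control contributes at least $-\Lambda\,dA-M(p-\Lambda)_+\,dt$. This includes its jumps when $M=\infty$, since then $p\le\Lambda$. By (B.1),

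$$
\mathbb E\,v(Y_t)-\mathbb E\,v(Y_0)+\int_0^t\mathbb E\,L(Y_{t'})\,dt'+\Lambda\,\mathbb EA_t\ge\Gamma t .
$$

Since $v\le K(1+L)$, this gives (3.4) with $Q(t)=\Lambda\,\mathbb EA_t$. The last step of Lemma 3.1 and the dose constraint yield

$$
\mathcal R_\ell\ge\Gamma-\Lambda D_0(b)=\int L\rho_b\,dy . \qquad ∎
$$
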